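\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1} }{\hfill$\Box$\bigskip}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\begin{document}

\title{\textbf{Quasirandom hypergraphs and their complex spectrum}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Chung, Graham, and Wilson, a graph of density $p$ is quasirandom exactly when its spectrum is close to that of $pJ$, where $J$ is the all-ones matrix. We decide for which $r$ this remains true for $r$-graphs and the roots of their characteristic polynomials: it is true for $r=3$ and false for every $r\geq4$. For every $r$, quasirandomness is characterized by the spectra of an $r$-graph and its complement together. Moreover, a $3$-graph of density $p>1/4$ is quasirandom if and only if its spectral radius is asymptotically minimal and its spectrum is asymptotically real.

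In particular, the spectra of random and complete $r$-graphs are approximated, with multiplicities, by that of $pJ$, as Cooper predicted.
\end{abstract}

\section{Introduction}

This paper determines how far the following result of Chung, Graham, and Wilson \cite{CGW89} carries over to hypergraphs.\medskip

\textbf{Theorem Q }\emph{A sequence of graphs of order $n$ and density $p$ is quasirandom if and only if one eigenvalue is $pn+o(n)$ and all others are $o(n)$.}\medskip

The adjacency matrix $A(G)$ of an $r$-graph $G$ of order $n$ is the $r$-matrix with $a_{i_1,\ldots,i_r}=1$ if $\{i_1,\ldots,i_r\}$ is an edge, and with all other entries zero. Following Qi \cite{Qi05} and Lim \cite{Lim05}, call $\lambda\in\C$ an \emph{eigenvalue} of an $r$-matrix $A$ if the system
\[
\lambda x_i^{r-1}=\sum_{i_2,\ldots,i_r}a_{i,i_2,\ldots,i_r}x_{i_2}\cdots x_{i_r},\qquad i=1,\ldots,n,
\]
has a nonzero complex solution. The resultant of this system is the \emph{characteristic polynomial} $\phi_A(\lambda)$. Its $n(r-1)^{n-1}$ roots form the \emph{spectrum}, and their largest modulus is $\rho(A)$. This spectrum was brought into hypergraph theory by Cooper and Dutle \cite{CoDu12}.

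Nikiforov \cite{Nik17} proved that the spectrum of an $r$-graph is symmetric precisely when $r$ is even and the graph is odd-colorable, and he inferred that complex eigenvalues can carry structural information. He also questioned how much of so large a spectrum, and of its multiplicities, is combinatorially relevant. Theorem Q is a natural test.

Fix $p\in(0,1]$, and let $G_n$ be $r$-graphs of order $n\to\infty$. They have \emph{density} $p$ if they have $(p+o(1))\binom nr$ edges. Write $J_n$ for the all-ones $r$-matrix, and set
\[
\|A\|_\square:=n^{-r}\max_{S_1,\ldots,S_r\subset[n]}\Big|\sum_{i_1\in S_1,\ldots,i_r\in S_r}a_{i_1,\ldots,i_r}\Big|.
\]
Call $G_n$ \emph{$p$-quasirandom} if $\|A(G_n)-pJ_n\|_\square\to0$. This is the weak, or linear, quasirandomness of \cite{CHPS12,KNRS10}. The spectral condition of Theorem Q makes sense for every $r$:\medskip

$\mathrm{Eig}(p)$: \emph{there is a bijection between the spectra of $G_n$ and $pJ_n$ that moves each eigenvalue by $o(n^{r-1})$, uniformly.}\medskip

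The spectrum of $pJ_n$ was found in \cite{CoDu15}. Apart from zeros, it consists of the numbers $p(\sigma_1+\cdots+\sigma_n)^{r-1}$, where $\sigma_1=1$ and $\sigma_i^{r-1}=1$ for all $i$.

\begin{theorem}\label{th1}
If $r\geq3$ and the $r$-graphs $G_n$ are $p$-quasirandom, then they satisfy $\mathrm{Eig}(p)$.
\end{theorem}

Cooper \cite{Coo20} predicted this for random and complete $r$-graphs, and conjectured a general Weyl-type inequality in order to obtain it. He proved it, without multiplicities, for complete $3$-graphs. Our main results concern the converse.

\begin{theorem}\label{th2}
A sequence of $3$-graphs $G_n$ of density $p$ is $p$-quasirandom if and only if it satisfies $\mathrm{Eig}(p)$. If $p>1/4$, it is $p$-quasirandom if and only if
\[
\rho(G_n)\leq(p+o(1))n^2\qquad\text{and}\qquad\max_\lambda|\im\lambda|=o(n^2),
\]
the maximum being taken over the spectrum of $G_n$.
\end{theorem}

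Two disjoint cliques of order $n/2$ show that the second assertion fails for $p=1/4$. For larger $r$ even the first assertion fails.

\begin{theorem}\label{th3}
For every $r\geq4$ and $p\in(0,1)$ there are $r$-graphs of density $p$ that satisfy $\mathrm{Eig}(p)$ and are not $p$-quasirandom.
\end{theorem}

The complement supplies the missing information. Let $\Omega$ be the set of $(r-1)$th roots of unity, let $P$ be its convex hull, and put $P^*:=\{z^{r-1}:z\in P\}$.

\begin{theorem}\label{th4}
For $r\geq3$ and $p\in(0,1)$, the following properties of $r$-graphs $G_n$ are equivalent:

(a) $G_n$ is $p$-quasirandom;

(b) $G_n$ satisfies $\mathrm{Eig}(p)$ and its complement satisfies $\mathrm{Eig}(1-p)$;

(c) the spectra of $G_n$ and of its complement lie within $o(n^{r-1})$ of $pn^{r-1}P^*$ and $(1-p)n^{r-1}P^*$, respectively.
\end{theorem}

The closest earlier result is due to Lenz and Mubayi \cite{LeMu15}, who characterized quasirandomness by the second eigenvalue of Friedman and Wigderson \cite{FrWi95}. That parameter is the norm of a multilinear form, and is not defined from the roots of $\phi_A$. The spectral radius of the centered adjacency matrix of a random $r$-graph is estimated in \cite{Coo20,LiBu26}, and limits of spectra of $2$-matrices attached to hypergraphs are studied in \cite{BKNZ25}.

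The difficulty in Theorems \ref{th2} and \ref{th4} is to produce complex eigenvalues, for which no variational principle is available. We use the fact that an eigenequation determines $x_i$ only up to a factor from $\Omega$. Choosing these factors at random imitates vertex weights from $P$, and suitable eigenvalues of the weighted problem turn out to be close to true eigenvalues.

Section \ref{sK} collects the tools, and Section \ref{sB} proves Theorems \ref{th1} and \ref{th3}. Weighted problems are treated in Section \ref{sW}. They are applied to $r\geq4$ in Section \ref{sC} and to $r=3$ in Section \ref{sT}. Section \ref{sR} lists some open questions.

\section{\label{sK}Hypermatrices, kernels, and their eigenvalues}

Hereafter $r\geq3$ and $q:=r-1$, and \emph{all eigenvalues are divided by $n^q$}. We identify vectors and $r$-matrices with step functions on $I:=[0,1]$ and on $I^r$. We write $|S|$ for Lebesgue measure and ignore null sets. For a bounded function $U$ on $I^r$, let $\|U\|_\square:=\sup|\int_{S_1\times\cdots\times S_r}U|$ and
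\[
T_U(x)(u):=\int U(u,v_1,\ldots,v_q)\,x(v_1)\cdots x(v_q)\,dv_1\cdots dv_q.
\]
The eigenequations become $\lambda x^q=T_A(x)$, and $\|T_U(x)\|_\infty\leq\|U\|_\infty\|x\|_1^q$. Write $\rightharpoonup$ for weak$^*$ convergence in $L^\infty$. For uniformly bounded functions we have
\begin{align}
\|T_U(x)-T_U(x')\|_\infty&\leq C\|x-x'\|_1,\label{f1}\\
\|T_U(x)\|_1&\leq C\|U\|_\square,\label{f2}\\
\|T_U(x_n)-T_U(x)\|_1&\to0\quad\text{if }x_n\rightharpoonup x.\label{f3}
\end{align}
The first two facts follow from multilinearity, and the third holds because $x_n^{\otimes q}\rightharpoonup x^{\otimes q}$. By (\ref{f3}), $T_U$ maps bounded subsets of $L^\infty$ to relatively compact subsets of $L^1$.

A \emph{kernel} is a symmetric measurable function $W:I^r\to[0,1]$, and $A_n\to W$ means that $\|A_n-W\|_\square\to0$. After relabeling vertices, every sequence of adjacency matrices has a subsequence converging to a kernel. This is the compactness theorem of Lov\'asz and Szegedy \cite{LoSz07}, whose proof by weak regularity and martingale convergence works for every $r$; see also \cite{Zha15}.

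Let $U_k$ denote $U$ integrated over its last $r-k$ variables. A kernel is \emph{$p$-regular} if $W_1=p$. It is \emph{connected} if there is no $S$ with $0<|S|<1$ and $W_2=0$ on $S\times(I\setminus S)$. For a $p$-regular kernel, $W_2$ is a compact self-adjoint operator with largest eigenvalue $p$, which is simple exactly when $W$ is connected.

\begin{proposition}\label{reg}
Let $A(G_n)\to W$ and $\rho(G_n)\leq p+o(1)$. Then $\int W\leq p$, and if equality holds, then $W$ is $p$-regular.
\end{proposition}

\begin{proof}
The variational formula for $\rho$ (see \cite{CoDu12,Nik17}) gives $\int xT_W(x)\leq p\int x^r$ for all bounded $x\geq0$. Take $x=1$, and in the case of equality differentiate there.
\end{proof}

We compare spectra by homotopy continuation, which is also used to compute them \cite{CHZ16}.

\begin{lemma}\label{path}
Let $A$ and $B$ be complex $r$-matrices of order $n$. There are paths of matrices, arbitrarily close to the segment $[A,B]$ and with ends arbitrarily close to $A$ and $B$, along which the eigenvalues are distinct and all eigenpairs vary continuously. One of these eigenpairs can be made to start arbitrarily close to a given eigenpair of $A$.
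\end{lemma}

\begin{proof}
Outside a proper algebraic subset $\Sigma$, a matrix has distinct eigenvalues, each with one eigenvector up to scaling \cite{HuYe16}. Removing $\Sigma$ from an open convex set leaves a dense path-connected set. Along a path in it, uniqueness and the compactness of projective space make the eigenvectors continuous. Finally, the triples $(A,\lambda,x)$ with $x\neq0$ and $\lambda x^q=T_A(x)$ form an affine bundle over $\C\times(\C^n\setminus\{0\})$. This is a connected complex manifold, so the triples with $A\notin\Sigma$ are dense in it.
\end{proof}

In all applications, the errors in Lemma \ref{path} are chosen after $n$, so small that they can be absorbed in $o(1)$.

\section{\label{sB}Blow-ups and their eigenvalues}

Let $B$ be an $r$-matrix of order $k$, let $k$ divide $n$, and let $B_n$ be the matrix of order $n$ with the same step function. Its indices fall into $k$ classes. For $m\in\C^k$, write $\phi_{B,m}$ for the characteristic polynomial of the system
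\begin{equation}\label{ws}
\lambda\xi^q=T_B(m\xi),\qquad\xi\in\C^k.
\end{equation}
Fix one index in each class. Let $\sigma$ run over the vectors in $\Omega^n$ that equal $1$ at these indices, and let $m(\sigma)$ list the means of $\sigma$ over the classes. Then
\begin{equation}\label{blow}
\phi_{B_n}(\lambda)=\lambda^{(n-k)q^{n-1}}\prod_\sigma\phi_{B,m(\sigma)}(\lambda).
\end{equation}
Indeed, subtracting the equation of a fixed index $j$ from that of another index $i$ in its class preserves the resultant, and produces the form $\lambda\prod_{\omega\in\Omega}(x_i-\omega x_j)$. The resultant is multiplicative in each form, and each linear form eliminates one variable \cite{GKZ94}. For $k=1$, formula (\ref{blow}) is the result of \cite{CoDu15}.

Theorem \ref{th1} is the case $k=1$ of the next lemma.

\begin{lemma}\label{track}
Let $B$ have order $k\leq2$ and positive entries. If $A(G_n)\to B$, then there is a bijection between the spectra of $G_n$ and $B_n$ that moves each eigenvalue by $o(1)$.
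\end{lemma}

\begin{proof}
Consider a nontrivial solution of (\ref{ws}) with $\lambda\neq0$. Then $m\xi\neq0$, and the positivity of $B$ implies that $\xi$ has no zero entry. Moreover, for this $m$ there are finitely many such solutions up to scaling: if $k=2$, then $z=\xi_2/\xi_1$ is a root of the nonzero polynomial $z^qT_B(m_1,m_2z)_1-T_B(m_1,m_2z)_2$.

Join $A_n:=A(G_n)$ to $B_n$ by Lemma \ref{path}. If the assertion fails, then for some $\delta>0$ and infinitely many $n$ there is a subpath on which an eigenvalue moves by $\delta$ while its modulus stays at least $\delta$. Let $(\lambda_n,x_n)$ be the eigenpair at its start, with $\|x_n\|_\infty=1$. The eigenequations bound $\|x_n\|_1$ away from zero.

Pass to a subsequence. By (\ref{f2}), $x_n^q$ converges in $L^1$ to a nonzero function that is constant on the classes. Hence $\|x_n-\sigma_n\xi\|_1\to0$ for some $\xi\in\C^k$ and $\sigma_n\in\Omega^n$. We may assume that $\lambda_n\to\lambda$ and $m(\sigma_n)\to m$. Then $(\lambda,\xi)$ solves (\ref{ws}).

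Scale the moving eigenpair $(\lambda(t),x(t))$ so that the mean of $\overline{\sigma}_nx(t)$ over the first class is constant. Fix a small $\gamma>0$, and stop when first
\[
|\lambda(t)-\lambda_n|+\|x(t)-x_n\|_1=\gamma.
\]
Until then $x(t)$ is bounded. Both $T_{A_n}(x_n)$ and $T_{B_n}(x_n)$ tend to $\lambda\xi^q$ in $L^1$. So by (\ref{f1}), outside one set of $o(n)$ indices, $x(t)^q=\xi^q+O(\gamma)$ at all these times. As $\xi$ has no zero entry, continuity gives $x(t)=\sigma_n\xi+O(\gamma)$ there.

Taking limits at the stopping time, we obtain a solution $(\lambda',\xi')$ of (\ref{ws}) with the same $m$, with $\xi'_1=\xi_1$, and with $|\lambda'-\lambda|+\|\xi'-\xi\|_1=\gamma$. For small $\gamma$ this contradicts finiteness.
\end{proof}

\subsection{A counterexample for $r\geq4$}

Let $q\geq3$, and let $f=\pm1$ on the two halves of $I$. For small $\kappa>0$, define a matrix of order $2$ by
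\[
B(u_1,\ldots,u_r):=p\Big(1+\kappa\sum_{i<j}f(u_i)f(u_j)\Big).
\]
For $z\in P$, let $S(z)$ be the largest entropy of a distribution on $\Omega$ with mean $z$. The function $S$ is nonnegative, concave, invariant under multiplication by $\Omega$, and smooth in the interior of $P$, which contains the disc $|z|<1/2$. By Pinsker's inequality, $S(z)\leq S(0)-|z|^2/2$.

\begin{lemma}\label{ent}
If $\kappa$ is small and $m=(m_+,m_-)\in P^2$, then every nonzero root of $\phi_{B,m}$ equals $p\mu^q$ for some $\mu\in P$ with $S(\mu)\geq(S(m_+)+S(m_-))/2$.
\end{lemma}

\begin{proof}
Let $(p\mu^q,\xi)$ solve (\ref{ws}), and write $m_\pm\xi_\pm=s\pm t$. Then
\[
T_B(m\xi)_\pm=p\Big(s^q\pm\kappa qs^{q-1}t+\kappa\tbinom q2s^{q-2}t^2\Big).
\]
Since $q\geq3$, we must have $s\neq0$. With $\tau:=t/s$ we get
\begin{equation}\label{tau}
\mu^q(1\pm\tau)^q=m_\pm^q\Big(1\pm\kappa q\tau+\kappa\tbinom q2\tau^2\Big).
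\end{equation}
Fix a large constant $R$. If $|\tau|>R$, then $|\mu|\leq CR^{-1/q}\min|m_\pm|$, and so $S(\mu)\geq S(0)-C|\mu|^2\geq S(m_\pm)$.

Let $|\tau|\leq R$. After multiplying $m_+$ and $m_-$ by elements of $\Omega$, we may take principal $q$th roots of the last factor in (\ref{tau}). Writing $m_\pm=c\pm d$ and expanding, we find that $d=\mu\tau(1+O(\kappa))$ and $c=\mu(1-\kappa r\tau^2/2+O(\kappa^2|\tau|^2))$. Hence
\begin{equation}\label{shift}
\mu-c=\frac{\kappa r}2\cdot\frac{d^2}c\,(1+O(\kappa)).
\end{equation}
Let $\pi\pm\nu$ be the distributions of largest entropy with means $m_\pm$, and put $\chi:=\sum_\omega\nu_\omega^2/\pi_\omega$. Then $|d|^2\leq\chi\leq1$, and Taylor's formula for the entropy gives
\[
S(c)\geq(S(m_+)+S(m_-))/2+\chi/2.
\]
It remains to show that $\mu\in P$ and $S(\mu)\geq S(c)-C\kappa\chi$. If $|c|\leq1/4$, this follows from (\ref{shift}), since $\mu=c(1+O(\kappa))$ and $\nabla S(z)=O(|z|)$.

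Let $|c|>1/4$. Let $g$ be the affine function measuring the distance from a side of $P$, positive inside, and let $g_0$ be its linear part. If $g(c)=g_0(d)=0$ and $d\neq0$, then $g_0(d^2/c)>0$. To see this, rotate so that $g(z)=\cos(\pi/q)-\re z$; then $d^2<0$ and $\re(1/c)>0$. By compactness, there are $C,C'>0$ such that always
\[
g_0(d^2/c)\geq C'|d|^2-C\big(g_0(d)^2+g(c)|d|^2\big).
\]
By the Cauchy--Schwarz inequality, $g_0(d)^2=(\sum\nu_\omega g(\omega))^2\leq2\chi g(c)$. So (\ref{shift}) yields $g_0(\mu-c)\geq-\theta g(c)$ for every side, where $\theta=O(\kappa\chi)$. This means that $\mu\in(1-\theta)c+\theta P$. Thus $\mu\in P$ and $S(\mu)\geq(1-\theta)S(c)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
For even $n$, choose the edges of $G_n$ independently, with the probabilities given by $B_n$. Almost surely $A(G_n)\to B$, so $G_n$ has density $p$ and is not $p$-quasirandom. By Lemma \ref{track}, it suffices to match the spectra of $B_n$ and $pJ_n$.

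Fix $\delta\in(0,1)$. Let $X$ be a nonempty submultiset of either spectrum whose members have modulus at least $\delta$. Choose $p\mu^q\in X$ with $S(\mu)$ largest. By (\ref{blow}) and Lemma \ref{ent} (or, for $pJ_n$, by concavity), each member of $X$ comes from a $\sigma$ whose empirical distributions on the two classes have mean entropy at most $S(\mu)$. Hence $X$ has at most $e^{nS(\mu)+o(n)}$ members.

Put $\eta:=\delta/(2q)$. By concavity, $S((1-\eta)\mu)\geq S(\mu)+\eta|\mu|^2/2$. There are at least $e^{nS((1-\eta)\mu)-o(n)}$ vectors $\sigma$ whose two class means equal the same number $(1-\eta)\mu+o(1)$. Up to rotating the classes, each of them contributes an eigenvalue within $\delta$ of $p\mu^q$ to both spectra.

These estimates are uniform in $X$, so Hall's condition holds for large $n$. Thus the eigenvalues of modulus at least $\delta$ on either side can be matched into the other side with error at most $\delta$. By the Mendelsohn--Dulmage theorem, one matching covers them on both sides. Pair the remaining eigenvalues arbitrarily; the error is at most $2\delta$.
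\end{proof}

\section{\label{sW}Weighted eigenpairs}

A \emph{weighted eigenpair} of a kernel $W$ is a triple $(m,\lambda,y)$, where $\lambda\neq0$, and $m$ and $y\neq0$ are bounded functions, such that
\[
\lambda y^q=m^qQ,\qquad Q:=T_W(y),
\]
and $Q$ is bounded away from zero on $\{m\neq0\}$. We can then write $y=m\xi$, where $\lambda\xi^q=Q$ on all of $I$. Linearizing the equation $y=m(T_W(y)/\lambda)^{1/q}$ in $y$ and $\log\lambda$ gives
\[
\mathcal L(h,\alpha):=h-\frac y{qQ}\,T_W'(y)h+\frac{\alpha y}q,
\]
where $y/Q:=0$ on $\{m=0\}$. Call the weighted eigenpair \emph{simple} if $\ker\mathcal L$ is spanned by $(y,0)$.

Fix a functional $\ell(h)=\int\psi h$ with $\psi$ bounded and $\ell(y)=1$. The operator $(\mathcal L,\ell)$ differs from the identity by an operator that is compact on $L^2\times\C$ and maps $L^1\times\C$ to $L^\infty\times\C$. So for a simple pair it is invertible on all three spaces. We call a simple pair \emph{$K$-bounded} if $K$ bounds the norm of the inverse on $L^1\times\C$, as well as $|\lambda|^{\pm1}$, $\|y\|_\infty$, $\|y/Q\|_\infty$, and $\|\psi\|_\infty$.

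Call $L\supset\{m\neq0\}$ \emph{admissible} if $Q$ is bounded away from zero on $L$. By the implicit function theorem, each $m'\in L^\infty(L)$ close to $m$ gives a simple pair $(m',\lambda',y')$ with $\ell(y')=1$ and $y'=m'\xi'$, where $\xi'$ is close to $\xi$ on $L$. The map
\begin{equation}\label{ift}
m'\mapsto(\lambda',y')\in\C\times\{y'\in L^\infty(L):\ell(y')=1\}
\end{equation}
is locally biholomorphic, since $m'=y'/\xi'$. Its derivative is also an isomorphism for the $L^1$ norms.

We wish to turn weighted eigenpairs into eigenvalues. The obstacle is the set where $Q$ is small, since there the $q$th root is not Lipschitz. For $r=3$, call $E\subset I$ \emph{harmless} if $W_2=0$ on $E\times E$ and, for each $u\in E$, there is a function $g_u:I\to[0,1]$ with $W(u,v,w)=g_u(v)g_u(w)$.

\begin{lemma}\label{real}
For every $K$ there is $\delta>0$ with the following property. Let $A(G_n)\to W$, and let $(m,\lambda,y)$ be a simple $K$-bounded weighted eigenpair of $W$ such that $m$ takes values in $P$. Suppose that either

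(i) $Q$ is bounded away from zero on $I$; or

(ii) $r=3$, and there are a harmless set $E$ and arbitrarily small $\eps>0$ with
\[
\big|\{|Q|\leq\eps\}\big|\leq K\sqrt\eps,\qquad\big|\{|Q|\leq\eps\}\setminus E\big|\leq\delta\sqrt\eps.
\]
Then the distance from $\lambda$ to the spectrum of $G_n$ tends to zero.
\end{lemma}

\begin{proof}
Constants $C$ depend only on $K$ and $r$. We take $\delta$ small, then $\eps$ small, and then $n$ large. In case (i) let $E=\varnothing$ and $\eps<\inf|Q|$. Set $\gamma:=\delta^{1/8}\eps$ and
\[
F:=\{|Q|\leq\eps\}\setminus E,\quad F':=\{|Q|\leq\sqrt\delta\,\eps\}\cap E,\quad Y:=I\setminus(F\cup F').
\]
We may assume that $\{m\neq0\}\subset Y$.

\emph{The path.} Put $A_n:=A(G_n)$. Choose uniformly bounded vectors $\xi_n\to\xi$ in $L^1$, and vectors $\sigma_n\in\Omega^n$ with $\sigma_n\rightharpoonup m$. For the latter, independent random entries with suitable means will do. Then $x_n:=\sigma_n\xi_n\rightharpoonup y$. By (\ref{f2}) and (\ref{f3}), $b_n:=\lambda x_n^q-T_{A_n}(x_n)\to0$ in $L^1$. Now $(\lambda,x_n)$ is an eigenpair of the matrix $A_n'$ given by
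\[
T_{A_n'}(x):=T_{A_n}(x)+b_n\big(\ell(x)/\ell(x_n)\big)^q.
\]
Follow it from $A_n'$ to $A_n$ by Lemma \ref{path}. Write $(\lambda',x)$ for the current eigenpair, scaled so that $\ell(x)=\ell(x_n)$, and put $Z:=\lambda'x^q$ and $h:=m\overline\sigma_nx-y$.

Below we specify sets $X_n$ with $|X_n|\to1$. The conditions
\begin{equation}\label{boot}
|\lambda'-\lambda|+\|h\|_1\leq\gamma,\qquad|Z-Q|\leq|Q|/2\ \text{ on }Y\cap X_n
\end{equation}
will hold at the start. We show that, as long as they have held, $x$ is bounded and they hold with the right sides halved. By continuity they then hold to the end. This proves the lemma, as $\eps$ is arbitrarily small.

\emph{The sets $X_n$.} By (\ref{boot}), $|x|\leq C$ outside a set of small measure. The eigenequations give $\|x\|_\infty\leq C(1+\|x\|_1)$, so $\|x\|_\infty\leq C$. By continuity along the path,
\begin{equation}\label{branch}
x=\sigma_n\xi\,\big(\lambda Z/(\lambda'Q)\big)^{1/q}\quad\text{on }Y\cap X_n,
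\end{equation}
with the principal root. Also $\|Z-T_W(x)\|_1=o(1)$, and $T_W(x)$ lies in a fixed compact subset of $L^1$. In (\ref{branch}), replace $Z$ pointwise by the point nearest to $T_W(x)$ in the disc allowed by (\ref{boot}). We obtain a function $\varphi$, which we set equal to $\xi$ outside $Y$, with
\[
\|(x-\sigma_n\varphi)1_Y\|_1=o(1).
\]
It belongs to a uniformly bounded compact set $\mathcal C\subset L^1$ that depends on neither $n$ nor $X_n$.

The functions
\[
b_n,\quad\xi_n-\xi,\quad\sup_{\varphi\in\mathcal C}|T_{A_n}(\sigma_n\varphi)-T_W(m\varphi)|,\quad1_E(u)\int_E(A_n)_2(u,v)\,dv
\]
tend to zero in measure. For the third, apply (\ref{f2}) and (\ref{f3}) to a finite net in $\mathcal C$, and then use (\ref{f1}). The fourth is nonnegative, and its integral tends to zero because $E$ is harmless. Choose $X_n$ so that all four tend to zero uniformly on $X_n$.

\emph{The estimates.} Let $w$ and $w_F$ be the integrals of $|x-\sigma_n\xi|$ over $F\cup F'$ and over $F$. Since $\|m\varphi-y-h\|_1=o(1)$, we have
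\begin{equation}\label{Z}
|Z-T_W(y+h)|\leq Cw+o(1)\quad\text{on }X_n.
\end{equation}
On $E\cap X_n$ the same holds with $w_F$ in place of $w$, by the choice of the fourth function.

In case (i), $w=0$. In case (ii), (\ref{Z}) gives $|x|^2\leq C(\eps+w)$ on $(F\cup F')\cap X_n$. Thus $w\leq C\sqrt\eps\sqrt{\eps+w}$, so $w\leq C\eps$, and then $w_F\leq C\delta\eps$. For $u\in E$ we have $T_W(y+h)(u)=(\int g_uy+\int g_uh)^2$. Hence, on $E\cap X_n$,
\[
|Z-Q|\leq2|Q|^{1/2}\gamma+\gamma^2+C\delta\eps\leq|Q|/8+C\delta\eps.
\]
This is at most $|Q|/4$ on $Y\cap E\cap X_n$. It also gives $|x|^2\leq C\sqrt\delta\,\eps$ on $F'\cap X_n$. Therefore, in both cases, $w\leq C\delta^{1/4}\eps$.

On $(Y\setminus E)\cap X_n$ we now have $|Z-Q|\leq C(\gamma+w)\leq\eps/4\leq|Q|/4$. Finally, multiply (\ref{branch}) by $m\overline\sigma_n$, insert (\ref{Z}), and expand. With $\alpha:=\lambda'/\lambda-1$, this gives
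\[
\|\mathcal L(h,\alpha)\|_1\leq Cw+O(\eps^2)+o(1),
\]
where the constant in $O(\eps^2)$ may depend on the pair. The normalization of $x$ and the compactness of $\mathcal C$ give $|\ell(h)|\leq Cw+o(1)$. Hence $|\lambda'-\lambda|+\|h\|_1\leq C\delta^{1/4}\eps\leq\gamma/2$.
\end{proof}

\section{\label{sC}Complements and eigenvalues}

\begin{proof}[Proof of Theorem \ref{th4} for $r\geq4$]
Theorem \ref{th1} shows that (a) implies (b), and clearly (b) implies (c). Assume (c), and let $W$ be the limit of a relabeled subsequence. By Proposition \ref{reg}, applied to $W$ and $1-W$, the kernel $W$ is $p$-regular. We must show that $U:=W-p$ vanishes.

Suppose not, and let $k\geq2$ be least with $U_k\neq0$. By polarization, there is a bounded real $f$ with $\int f=0$ and $\int U_kf^{\otimes k}\neq0$. If $k\geq3$, both $W$ and $1-W$ are connected.

If $k=2$, then after possibly exchanging $W$ and $1-W$ we may assume that $W$ is connected and $W_2f=p\nu f$ with $\nu<0$. Indeed, if both kernels are connected, take an eigenfunction of $U_2$ with nonzero eigenvalue. If $1-W$ is disconnected, then $W$ is connected, and we take $f$ constant on each side of the separation.

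For connected $W$ the weighted eigenpair $(1,p,1)$ is simple. So for small $z\in\C$ and $w:=1+zf$, the equation $\Lambda\xi^q=T_W(w\xi)$ has a holomorphic solution $(\Lambda,\xi)$ close to $(p,1)$ with $\int\xi=1$. Multiplying by $w\xi$ and integrating, we get
\begin{equation}\label{Lam}
\Lambda\int w\xi^r=p\Big(\int w\xi\Big)^r+\int U\,(w\xi)^{\otimes r}.
\end{equation}
We claim that $\Lambda=p(1+az^k+O(z^{k+1}))$ with real $a\neq0$.

If $k\geq3$, then $T_W(w)=p+O(z^{k-1})$, so $\xi=1+O(z^{k-1})$ and $\int w\xi^r-(\int w\xi)^r=O(z^{2k-2})$. Now (\ref{Lam}) gives $a=p^{-1}\binom rk\int U_kf^{\otimes k}$. This changes sign when $W$ is replaced by $1-W$.

If $k=2$, then $\xi=1+\beta zf+O(z^2)$ with $\beta=\nu/(1-\nu)$, and (\ref{Lam}) gives
\[
a=\binom r2\big(\nu(1+\beta)^2-\beta^2\big)\int f^2=\binom r2\frac\nu{1-\nu}\int f^2<0.
\]

One side of $P$ consists of the points $e^{\pi i/q}b$, where $b=\cos(\pi/q)+it$ and $|t|\leq\sin(\pi/q)$. Fix an interior point of this side, and put $z:=i\eps/b$ with small $\eps>0$. The weight $m:=e^{\pi i/q}bw=e^{\pi i/q}(b+i\eps f)$ takes values on the side. By Lemma \ref{real}(i), its eigenvalue $(e^{\pi i/q}b)^q\Lambda$ is a limit of eigenvalues of $G_n$. It equals $p\mu^q$, where
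\[
e^{-\pi i/q}\mu=b+\frac aq\,\eps^ki^kb^{1-k}+O(\eps^{k+1}).
\]
If $a\re(i^kb^{1-k})>0$, then $\mu\notin P$. As $P$ is invariant under $\Omega$, this gives $\mu^q\notin P^*$, contrary to (c). For $k=2$ the inequality holds because $a<0$. For $k\geq3$, choose $t$ with $\re(i^kb^{1-k})\neq0$; then it holds for one of $W$ and $1-W$.
\end{proof}

\section{\label{sT}Nonreal eigenvalues of $3$-graphs}

Throughout this section $r=3$. Now $P=[-1,1]$, and the perturbations of Section \ref{sC} give only real eigenvalues. They are replaced by the following result.

\begin{theorem}\label{nonreal}
If $A(G_n)\to W$, where $W$ is connected, $p$-regular, and not constant, then some nonreal number is a limit of eigenvalues of $G_n$.
\end{theorem}

We first find a nonreal weighted eigenvalue of a finite matrix. We then transfer it to $W$, and perturb the weights until Lemma \ref{real} applies.

\subsection{Finite matrices}

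\begin{lemma}\label{fin}
If a connected, symmetric, nonnegative $3$-matrix $B$ is not of the form $b_{ijl}=g_ig_jg_l$, then it has a simple weighted eigenpair with positive weights and a nonreal eigenvalue.
\end{lemma}

\begin{proof}
For a connected $B$ of order $k\geq2$, put $Q_i(y):=\sum_{j,l}b_{ijl}y_jy_l$ and
\[
\Gamma(y):=\big(y_i^2/Q_i(y)\big)_{i\leq k}.
\]
Up to a positive factor, the weighted eigenequation reads $\Gamma(y)=m^2/\lambda$. Simplicity is a Zariski open condition on $y$. It holds for positive $y$, because in the variables $h_i/y_i$ the operator $\mathcal L(\cdot,0)$ is the identity minus an irreducible stochastic matrix. Hence the closure $Z_B$ of the image of $\Gamma$ is an irreducible hypersurface in $\C^k$. It avoids $0$, as one sees from the largest $|y_i|$.

Call $B$ \emph{nonreal} if $tw\in Z_B$ for some nonnegative vector $w$ and some nonreal $t$. By continuity of roots, this then holds for an open set of positive $w$. The points of $Z_B$ that do not come from a simple pair lie in a variety of dimension at most $k-2$, which misses the line $\C w$ for generic $w$. So it suffices to show that $B$ is nonreal. This property is invariant under positive scalings of the variables.

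\emph{Submatrices.} If a connected principal submatrix $B'$ of order at least $2$ is nonreal, so is $B$. Indeed, let $d(j)$ be the distance from $j$ to the indices of $B'$, where two indices are adjacent if they occur in a common nonzero entry. Put $y_j=c_j\tau^{d(j)}$ with generic $c_j$. If $d(j)>0$, then $Q_j(y)$ has order at most $2d(j)-1$ in $\tau$. Letting $\tau\to0$, we get $Z_{B'}\times\{0\}\subset Z_B$.

\emph{Order two.} Let the cubic form of $B$ be $ay_1^3+3by_1^2y_2+3cy_1y_2^2+dy_2^3$, say with $b>0$. We show that $B$ is nonreal unless this form is a cube. For $y=(1,z)$ we have $Q_1=a+2bz+cz^2$ and $Q_2=b+2cz+dz^2$. We need a solution of
\begin{equation}\label{two}
z^2Q_1=\kappa Q_2
\end{equation}
with $\kappa>0$ and nonreal $Q_1$. If $c=0$ and $\kappa$ is large, then (\ref{two}) has a nonreal root. It is asymptotic to $i\sqrt{b/d}$ if $d>0$, and to a nonreal cube root of $\kappa/2$ if $d=0$. At this root $Q_1$ is nonreal.

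If $c>0$, scale so that $b=c=1$. For $\kappa=1$, equation (\ref{two}) becomes
\[
(z+1)^3(z-1)/z^2=d-a.
\]
The left side has derivative $2(z+1)^2(z^2-z+1)/z^3$. So if $a\neq d$, at most two of the four roots, counted with multiplicity, are real. If $a=d\neq1$, then $z^2Q_1/Q_2-1$ has a triple zero at $-1$, and (\ref{two}) has a nonreal root for $\kappa\neq1$ close to $1$. At a nonreal root, $Q_1$ cannot be real: otherwise $z^2+2z$ and $z^{-2}+2z^{-1}$ are both real, so $\re z=\re z^{-1}=-1$ and $z=-1$. The remaining case $a=d=1$ is a cube.

\emph{Order three.} Suppose that $B$ is connected and not nonreal. Then each connected submatrix of order two has positive entries and its form is a cube. Scale all nonzero diagonal entries to $1$. The entries $e_{ij}:=b_{iij}=b_{ijj}$ are now $0$ or $1$, and they form a graph on three vertices whose nonisolated vertices have diagonal entry $1$. So some transposition, say $(12)$, preserves $B$. Setting $y_1=y_2$ gives a connected binary form with
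\[
a=2b_{111}+6e_{12},\quad b=2e_{13}+2b_{123},\quad c=2e_{13},\quad d=b_{333}.
\]
Its curve embeds in $Z_B$ by $(w_1,w_2)\mapsto(2w_1,2w_1,w_2)$, so this form is a cube. In turn, $c>0$ gives $e_{13}=1$, then $c^2=bd$ gives $b_{123}=1$, and $b^2=ac$ gives $e_{12}=1$. Thus all entries of $B$ equal $1$.

In general, if $B$ is connected and not nonreal, all its connected submatrices of order two or three are positive and their forms are cubes. Hence every two adjacent indices span such a submatrix, and adjacency is transitive. It follows that $b_{ijl}^3=b_{iii}b_{jjj}b_{lll}$ for all $i,j,l$, contrary to the hypothesis.
\end{proof}

\subsection{From matrices to kernels}

Let $W$ be as in Theorem \ref{nonreal}, and write $W_u$ for the quadratic form $h\mapsto T_W(h)(u)$.

\begin{lemma}\label{seed}
The kernel $W$ has a simple weighted eigenpair with real $m$, with $\|m\|_\infty<1$, and with nonreal $\lambda$, such that $W_u(1_{\{m\neq0\}})>0$ on a set of measure greater than $1-p/4$.
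\end{lemma}

\begin{proof}
The identity
\[
W(u_1,u_2,u_3)W(u_4,u_5,u_6)=W(u_4,u_2,u_3)W(u_1,u_5,u_6)
\]
fails on a set of positive measure. Otherwise, integrating over $u_4,u_5,u_6$ shows that $W$ does not depend on $u_1$, and so is constant. Since $W$ is connected and regular, an infinite random sample from $I$ almost surely contains points $u_1,\ldots,u_k$ such that:

- six of them violate the identity;

- the triples of distinct points with $W>0$ form a connected $3$-graph;

- the set of $u$ with $W(u,u_i,u_j)>0$ for some $i\neq j$ has measure greater than $1-p/4$;

- their triples and pairs of distinct points are Lebesgue points of $W$ and of the $L^1$-valued function $(v,w)\mapsto W(\cdot,v,w)$.

Given $\eta>0$, fix a large $M$, and pick $M$ random points from a sufficiently short interval around each $u_i$. With positive probability, their triples and pairs are again Lebesgue points, and on points from different intervals both functions are within $\eta$ of their values at the centers. By the product Ramsey theorem, we can keep $\lceil1/\eta\rceil$ points in each interval so that the value of $W$ at three distinct points is determined, up to $\eta$, by the intervals containing them. Let $V_i$ be a union of equal, much shorter intervals centered at the points kept near $u_i$.

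Along a sequence $\eta\to0$, we obtain a symmetric matrix $B$ such that the mean of $|W-b_{ijl}|$ over $V_i\times V_j\times V_l$ tends to zero for all $i,j,l$. For distinct indices, $b_{ijl}=W(u_i,u_j,u_l)$, so Lemma \ref{fin} applies to $B$. After removing a fraction $o(1)$ of each $V_i$, the mean of $|W(u,\cdot,\cdot)-b_{ijl}|$ over $V_j\times V_l$ is $o(1)$ uniformly in $u\in V_i$.

Rescale the measure of each $V_i$ to $1/k$. The restriction of $T_W$ to $\bigcup V_i$ then tends to $T_B$ in norm, as a quadratic map on $L^\infty$. By the implicit function theorem, the simple pair from Lemma \ref{fin} persists for small $\eta$. Divide $m$ and $y$ by $k|V_i|$ on $V_i$, and extend them by zero, to obtain a simple pair of $W$. Multiplying $m$ by a small $\theta>0$ and $\lambda$ by $\theta^2$ ensures that $\|m\|_\infty<1$. The last assertion holds because, for $i\neq j$, the mean of $W(\cdot,v,w)$ over $V_i\times V_j$ tends to $W(\cdot,u_i,u_j)$ in $L^1$.
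\end{proof}

\begin{proof}[Proof of Theorem \ref{nonreal}]
We perturb the pair from Lemma \ref{seed} so that condition (ii) of Lemma \ref{real} holds. The perturbations are real, and so small that $\|m\|_\infty<1$ and $\lambda$ stays nonreal. For the family (\ref{ift}), put $f_u(m'):=W_u(y')$. These functions are holomorphic and bounded uniformly in $u$, so their derivatives of each order are locally bounded uniformly in $u$.

\emph{Step 1: a bound for all $u$.} For an admissible $L$, there are $c>0$ and a finite-dimensional space $V$ of real functions in $L^\infty(L)$ such that the $2$-jet at $m$ of $f_u$ restricted to $m+V$ has norm at least $cW_u(1_L)$ for all $u$. To see this, put $h:=1_L-\ell(1_L)y$, and let $m(\tau)$ correspond to $(\lambda,y+\tau h)$ under (\ref{ift}). Let $V$ contain the real and imaginary parts of the first two derivatives of $m(\tau)$ at $0$. The jet then determines linearly the three coefficients of $W_u(y+\tau h)$, and $W_u(1_L)$ is a fixed linear combination of them.

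Take first $L=\{m\neq0\}$. For $u$ in a set of measure greater than $1-p/4$, the analytic function $f_u$ is not identically zero. By Fubini's theorem, we can move to a nearby pair that has an admissible set $L$ with $|L|>1-p/4$. Now $W_u(1_L)\geq p/2$ for all $u$.

Apply the jet bound to this pair and this $L$. We obtain $c'>0$ and a small ball $D\subset V$ with the following property. For every $u$ there is $\theta$ such that some directional derivative of order $0$, $1$, or $2$ of $\re(e^{i\theta}f_u(m+s))$ has modulus at least $2c'$ for all $s\in D$. Integrating along lines, we see that
\begin{equation}\label{sub}
\operatorname{vol}\{s\in D:|\tilde f(s)|\leq\eps\}\leq C\sqrt\eps
\end{equation}
for every $\tilde f$ within $c'$ of $f_u(m+\cdot)$ in $C^2(D)$. The pairs with $s\in D$ are all $K$-bounded for one $K$. We fix $D$, $C$, and $K$, and only now choose an arbitrary $\delta>0$.

\emph{Step 2: forms of rank one.} Put
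\[
\Delta(u):=\int\big|W(u,v,w)W(u,v',w')-W(u,v,w')W(u,v',w)\big|,
\]
and $R:=\{\Delta=0\}$. For $u\in R$ we have $W(u,v,w)=g_u(v)g_u(w)$, where $g_u=W_2(u,\cdot)/\sqrt p$ takes values in $[0,1]$. For almost all $u,v\in R$, symmetry gives $g_u(v)=g_v(u)$ and $g_u(v)g_u=g_v(u)g_v$. So $W_2(u,v)>0$ implies $g_u=g_v$. Let $R_1,R_2,\ldots$ be the fibers of the map $u\mapsto g_u$ that have positive measure. Then $E:=R\setminus\bigcup R_i$ is harmless.

\emph{Step 3: a better bound for most other $u$.} Choose $\beta>0$ with $|\{0<\Delta\leq4\beta\}|<\delta$. By (\ref{sub}), for almost every $s\in D$ the corresponding $Q$ is nonzero almost everywhere. So the pair has an admissible set of measure greater than $1-\beta$. By Vitali's theorem, there are finitely many disjoint closed balls $D_j\subset D$ covering half of $D$, and sets $L_j\supset L$ with $|L_j|>1-\beta$ that are admissible throughout $D_j$. We may therefore use the weights $m+s+s'$, where $s\in D_j$ and $s'\in L^\infty(L_j)$ is small.

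Let $\Delta(u)>4\beta$, so that $W_u$ has rank at least $2$ on $L_j$. Suppose that $f_u$ and its differential on $L^\infty(L_j)$ vanish at $m+s$. By (\ref{ift}), the corresponding $y$ lies in the radical of $W_u$ on $L_j$. Hence the Hessian of $f_u$ is the pullback of $2W_u$ under the derivative of (\ref{ift}), and has rank at least $2$. Thus, at every $m+s$ with $s\in D_j$,
\begin{equation}\label{jet}
f_u\neq0,\quad\text{or}\quad df_u\neq0,\quad\text{or}\quad\operatorname{rank}d^2f_u\geq2.
\end{equation}
Take an increasing sequence of finite-dimensional spaces of real bounded functions on $L_j$ whose union is dense in real $L^1(L_j)$. Since the derivative of (\ref{ift}) is continuous in $L^1$, condition (\ref{jet}) is witnessed in one of these spaces. The condition is open and $D_j$ is compact. So there are closed balls $D_j'$ about $0$ in such spaces for which (\ref{jet}) holds on every $D_j\times D_j'$, for all $u\notin R$ outside a set of measure $2\delta$.

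For these $u$, the set $\{|f_u|\leq\eps\}$ in $D_j\times D_j'$ has volume $O(\eps\log(1/\eps))$. This is clear near points where $f_u\neq0$ or $df_u\neq0$. At other points, some $\re(e^{i\theta}f_u)$ has Hessian of rank at least $2$, and the bound follows from the Morse lemma with parameters.

\emph{Step 4: averaging.} Choose $s$ uniformly from the union of the concentric balls of half the radius in the $D_j$, and choose each $s_j'$ uniformly from $D_j'$. If $s\in D_j$, use the weight $m+s+s_j'$. Let $\chi_j$ be a smooth cutoff supported in $D_j$ and equal to $1$ on the smaller ball. Shrink the $D_j'$ so that all resulting pairs are $2K$-bounded and the functions
\[
s\mapsto f_u\Big(m+s+\sum_j\chi_j(s)s_j'\Big)
\]
are within $c'$ of $f_u(m+\cdot)$ in $C^2(D)$. The smaller balls fill a fraction at least $2^{-1-\dim V}$ of $D$. So (\ref{sub}) gives $\Pr(|Q(u)|\leq\eps)\leq C'\sqrt\eps$ for every $u$, with $C'$ independent of $\delta$. For the $u$ of Step 3, this probability is $o(\sqrt\eps)$.

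Let $E'$ be the union of $E$ and finitely many $R_i$, with $|R\setminus E'|<\delta$. By dominated convergence, the expectation of
\[
\eps^{-1/2}\Big(\big|\{|Q|\leq\eps\}\big|+\delta^{-1}\big|\{|Q|\leq\eps\}\setminus E'\big|\Big)
\]
has upper limit at most $4C'$ as $\eps\to0$. By Fatou's lemma, with positive probability this quantity is below $5C'$ for arbitrarily small $\eps$. Almost surely $Q$ is a nonzero constant on each $R_i$, so for small $\eps$ we may replace $E'$ by $E$. We obtain condition (ii) with the constants $5C'$ and $5C'\delta$. Since $K$ and $C'$ do not depend on $\delta$, Lemma \ref{real} applies when $\delta$ is small.
\end{proof}

\subsection{Multiplicities and connectedness}

\begin{lemma}\label{conn}
If the $3$-graphs $G_n$ satisfy $\mathrm{Eig}(p)$ and $A(G_n)\to W$, where $W$ is $p$-regular, then $W$ is connected.
\end{lemma}

\begin{proof}
Each side of a separation has measure at least $\sqrt p$. So if $W$ is disconnected, it has a connected component $X$ with $|X|\leq1/2$. Until the last paragraph, all functions are supported on $X$ or on its discrete approximations.

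Let $\mathcal G$ be the group of functions $\zeta$ on $X$ such that $\zeta^3=1$ and $\zeta(u)\zeta(v)\zeta(w)$ equals a constant $c_\zeta$ wherever $W>0$ on $X^3$. We have $T_W(\zeta)=pc_\zeta\zeta^2$. So $\mathcal G$ is relatively compact in $L^1$ by (\ref{f3}), and uniformly discrete by (\ref{f1}). Hence it is finite.

Approximate the finite partition of $X$ generated by $\mathcal G$ by sets of vertices, and take the subgraph of $G_n$ induced by their union. Delete the $o(n^3)$ edges on which some $\zeta$ has the wrong product, and then $o(n)$ vertices of atypical degree. We get a graph $H_n$ with $A(H_n)\to W1_{X^3}$ and $T_{A(H_n)}(1)=p+o(1)$ uniformly on its vertices. We still divide eigenvalues by $n^2$, so $\rho(H_n)\to p$. Multiplying an eigenvector of $H_n$ by $\zeta$ multiplies the eigenvalue by the cube root of unity $c_\zeta$.

We claim that, for some $\eta>0$ and all large $n$, every eigenvalue of $H_n$ with $|\lambda|\geq p-\eta$ has a real cube. Otherwise, take eigenpairs with nonreal $\lambda_n^3$, with $\lambda_n\to\lambda$ and $|\lambda|=p$, and with $\|x_n\|_\infty=1$ and $x_n\rightharpoonup y$. Then $\lambda_nx_n^2\to T_W(y)$ in $L^1$. So $|x_n|\to a:=|T_W(y)/p|^{1/2}$ in $L^1$, where $a\neq0$ and $|y|\leq a$. By the AM--GM inequality,
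\[
p\int a^3=\int a\,|T_W(y)|\leq\int aT_W(a)\leq p\int a^3.
\]
Equality in the last step makes $a$ constant on $X$. Equality in the previous step gives $py(v)y(w)=T_W(y)(u)$ wherever $W>0$ on $X^3$. Hence $|y|=a$, so $x_n\to y$ in $L^2$ and $T_W(y)=\lambda y^2$. By symmetry and connectedness $y^3$ is constant, and so $y$ is a multiple of a member of $\mathcal G$.

We may thus assume that $x_n\to1_X$, that $\lambda_n\to p$, and that $\int x_n$ is real. By (\ref{f1}), $x_n^2\to1$ uniformly on the vertices of $H_n$. Let $(h_n,\alpha_n)$ be the positive multiple of $(\im x_n,\im\lambda_n)$ with $\|h_n\|_2+|\alpha_n|=1$. The imaginary part of the eigenequations shows first that $h_n$ is uniformly bounded. It then shows, by the bilinear version of (\ref{f2}), that
\[
2(p-W_2)h_n+\alpha_n\to0\quad\text{in }L^2(X).
\]
Since $\int h_n=0$ and $X$ is connected, this forces $\alpha_n\to0$ and $h_n\to0$. This contradiction proves the claim.

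Let $t_d(G)$ be the sum of the $d$th powers of the eigenvalues of $G$, and take $d=6Mn$ with a large constant integer $M$. By the claim,
\[
t_d(H_n)\geq\rho(H_n)^d-n2^n(p-\eta)^d=p^de^{o(n)}.
\]
Adding an isolated vertex doubles the multiplicity of each nonzero eigenvalue \cite{CoDu12}. Further, by the trace formula of Morozov and Shakirov \cite{MoSh11} (see also \cite{HHLQ13}), $t_d$ is a polynomial in the entries with nonnegative coefficients. Restoring the missing vertices and edges, we therefore get $t_d(G_n)\geq2^{n/2-o(n)}p^d$. On the other hand, we may assume $\eta$ so small that, by $\mathrm{Eig}(p)$, at most $2^{n/4}$ eigenvalues of $G_n$ have modulus at least $p-\eta$. Then $t_d(G_n)\leq2^{n/4+o(n)}p^d$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Both spectral conditions are necessary by Theorem \ref{th1}. Assume either of them, and let $W$ be the limit of a relabeled subsequence. By Proposition \ref{reg}, $W$ is $p$-regular. Under $\mathrm{Eig}(p)$ it is connected by Lemma \ref{conn}. If $p>1/4$, it is connected because each side of a separation would have measure at least $\sqrt p$. All limits of eigenvalues are real, so Theorem \ref{nonreal} gives $W=p$. Hence $G_n$ is $p$-quasirandom.
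\end{proof}

\begin{proof}[Proof of Theorem \ref{th4} for $r=3$]
As in Section \ref{sC}, we only need to show that (c) implies (a), and every limit $W$ is $p$-regular. One of $W$ and $1-W$ is connected, and $P^*=[0,1]$. By Theorem \ref{nonreal}, $W$ is constant.
\end{proof}

\section{\label{sR}Concluding remarks}

\textbf{What the algebraic spectrum records.} The growth of multiplicities under the addition of isolated vertices was given in \cite{Nik17} as a reason to doubt their relevance. In Lemma \ref{conn}, this growth is what detects a sparse cut. Likewise, by Theorem \ref{nonreal}, nonreal eigenvalues detect every uneven distribution of edges in a connected regular limit of $3$-graphs.

\textbf{Weyl-type inequalities.} Lemma \ref{track} gives the bijection sought by Cooper at constant matrices and at positive matrices with two classes. We have not proved it at an arbitrary kernel. Also, our arguments use compactness and give no explicit rates.

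\begin{question}
Does $\|A(G_n)-A(H_n)\|_\square\to0$ always imply that the unscaled spectra of $G_n$ and $H_n$ can be matched with error $o(n^{r-1})$?
\end{question}

\textbf{Exact spectra.} Theorem \ref{th3} concerns the spectrum up to errors $o(n^{r-1})$, and leaves room for finer criteria.

\begin{question}
Let $r\geq4$. If $G_n$ is $p$-quasirandom and $H_n$ is cospectral with $G_n$, must $H_n$ be $p$-quasirandom?
\end{question}

\begin{thebibliography}{99}
\bibitem{BKNZ25} \'A. Backhausz, C. Kuehn, S.B. van der Niet, and G. Zucal, Spectral theory of dense hypergraph limits, arXiv:2511.03516.
\bibitem{CHZ16} L. Chen, L. Han, and L. Zhou, Computing tensor eigenvalues via homotopy methods, \emph{SIAM J. Matrix Anal. Appl.} \textbf{37} (2016), 290--319.
\bibitem{CGW89} F.R.K. Chung, R.L. Graham, and R.M. Wilson, Quasi-random graphs, \emph{Combinatorica} \textbf{9} (1989), 345--362.
\bibitem{CHPS12} D. Conlon, H. H\`an, Y. Person, and M. Schacht, Weak quasi-randomness for uniform hypergraphs, \emph{Random Structures Algorithms} \textbf{40} (2012), 1--38.
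\bibitem{Coo20} J. Cooper, Adjacency spectra of random and complete hypergraphs, \emph{Linear Algebra Appl.} \textbf{596} (2020), 184--202.
\bibitem{CoDu12} J. Cooper and A. Dutle, Spectra of uniform hypergraphs, \emph{Linear Algebra Appl.} \textbf{436} (2012), 3268--3292.
\bibitem{CoDu15} J. Cooper and A. Dutle, Computing hypermatrix spectra with the Poisson product formula, \emph{Linear Multilinear Algebra} \textbf{63} (2015), 956--970.
\bibitem{FrWi95} J. Friedman and A. Wigderson, On the second eigenvalue of hypergraphs, \emph{Combinatorica} \textbf{15} (1995), 43--65.
\bibitem{GKZ94} I.M. Gelfand, M.M. Kapranov, and A.V. Zelevinsky, \emph{Discriminants, Resultants, and Multidimensional Determinants}, Birkh\"auser, 1994.
\bibitem{HHLQ13} S. Hu, Z.-H. Huang, C. Ling, and L. Qi, On determinants and eigenvalue theory of tensors, \emph{J. Symbolic Comput.} \textbf{50} (2013), 508--531.
\bibitem{HuYe16} S. Hu and K. Ye, Multiplicities of tensor eigenvalues, \emph{Commun. Math. Sci.} \textbf{14} (2016), 1049--1071.
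\bibitem{KNRS10} Y. Kohayakawa, B. Nagle, V. R\"odl, and M. Schacht, Weak hypergraph regularity and linear hypergraphs, \emph{J. Combin. Theory Ser. B} \textbf{100} (2010), 151--160.
\bibitem{LeMu15} J. Lenz and D. Mubayi, Eigenvalues and linear quasirandom hypergraphs, \emph{Forum Math. Sigma} \textbf{3} (2015), e2.
\bibitem{Lim05} L.-H. Lim, Singular values and eigenvalues of tensors: a variational approach, in \emph{Proc. IEEE CAMSAP} (2005), 129--132.
\bibitem{LiBu26} C. Liu and C. Bu, Spectra of centered adjacency tensors of Erd\H{o}s--R\'enyi random uniform hypergraphs, arXiv:2612.12644.
\bibitem{LoSz07} L. Lov\'asz and B. Szegedy, Szemer\'edi's lemma for the analyst, \emph{Geom. Funct. Anal.} \textbf{17} (2007), 252--270.
\bibitem{MoSh11} A. Morozov and Sh. Shakirov, Analogue of the identity Log Det = Trace Log for resultants, \emph{J. Geom. Phys.} \textbf{61} (2011), 708--726.
\bibitem{Nik17} V. Nikiforov, Hypergraphs and hypermatrices with symmetric spectrum, \emph{Linear Algebra Appl.} \textbf{519} (2017), 1--18.
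\bibitem{Qi05} L. Qi, Eigenvalues of a real supersymmetric tensor, \emph{J. Symbolic Comput.} \textbf{40} (2005), 1302--1324.
\bibitem{Zha15} Y. Zhao, Hypergraph limits: a regularity approach, \emph{Random Structures Algorithms} \textbf{47} (2015), 205--226.
\end{thebibliography}

\end{document}
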